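\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\dup}{\mathbf{d}}
\newcommand{\ddown}{\mathbf{z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\uw}{\underline{w}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\NC}{\mathcal{N}}
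\newcommand{\OC}{\mathcal{O}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\core}{Core}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\BS}{BS}

\title{Cores of $\sltwo$-categories are split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elias and Qi showed that $\sltwo$ acts by derivations on simply laced KLR algebras, on the Hecke
category of $S_n$, and on categorified quantum $\sltwo$. We prove that every morphism lying in a
finite-dimensional subrepresentation is split. This settles their conjecture on cores, and extends
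it to all symmetric KLR algebras and all characteristics. We also construct the objects and
filtrations predicted by their $\sltwo$-adapted Soergel categorification conjecture.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\subsection{The core}

This paper concerns the following graded categories, taken over a field $\Bbbk$.
\begin{itemize}
\item The Khovanov--Lauda--Rouquier category $\UC^+(\mathfrak g)$ of an arbitrary quiver without
loops \cite{KL09,KL11,Rou}. Thus $\mathfrak g$ is any symmetric Kac--Moody algebra.
\item The diagrammatic Hecke category $\HC(S_n)$, over $R=\Bbbk[x_1,\dots,x_n]$ \cite{EK}.
\item Lauda's category $\UC(\sltwo)$ \cite{Lau} and its thick calculus $\dot\UC(\sltwo)$ \cite{KLMS}.
\end{itemize}
The main theorem of Elias and Qi \cite[Theorem 1.1 and \S4]{EQ} equips these categories, for
$\mathfrak g$ simply laced, with derivations $\dup$ and $\ddown$ of degrees $2$ and $-2$. They
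generate an action of $\sltwo$, and their divided powers are defined over $\Z$. On polynomials,
$\dup(x_i)=x_i^2$ and $\ddown(x_i)=1$.

The \emph{core} of a morphism space $H$ is
\[ \core(H)=\{f\in H\mid \dup^{(k)}f=0\text{ for all }k\gg0\}. \]
In characteristic zero it is the largest finite-dimensional subrepresentation. A morphism $f$ is
\emph{split} if $fgf=f$ for some $g$. In the Karoubi envelope, such an $f$ is a projection onto a
summand followed by the inclusion of a summand. Our first result strengthens the theorem of Elias
and Qi as follows.

\begin{thm}\label{thm:A}
Each category in the list carries an action of $\sltwo$ by derivations with integral divided powers,
equal to that of \cite{EQ} wherever the latter is defined. Over any field, every morphism in the
core is split. In particular, the core meets the graded Jacobson radical trivially.
\end{thm}

The last assertion is \cite[Conjecture 1.12]{EQ}. It follows from the previous one because $fg$ is
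an idempotent. The extension of the action to multiple edges is easy, and the content of the theorem
is the splitting. A Hodge-theoretic proof was anticipated in \cite[Remark 1.13]{EQ}. Ours needs
neither Hodge theory nor the decomposition theorem, which is why the characteristic plays no role.

\begin{rem}
The case of the nilHecke algebra is \cite[Theorem 1.9]{EQ}, which builds on \cite{KQ}. There the
core is a matrix algebra, for which Khovanov, Martinez and Zhou recently gave a presentation
\cite{KMZ}. The action itself has been enlarged to the positive Witt algebra, on foams by Qi,
Robert, Sussan and Wagner \cite{QRSW}, and on simply laced categorified quantum groups by Grlj and
Lauda \cite{GL}. We know of no earlier proof of the conjecture for $\UC^+(\mathfrak{gl}_n)$ or
$\HC(S_n)$ with $n$ arbitrary.
\end{rem}

\subsection{Filtrations of Bott--Samelson bimodules}

By Theorem \ref{thm:A}, morphisms in the core have kernels and cokernels. We will see that they
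generate an abelian category of finite length. For the Hecke category we classify its simple objects.

\begin{thm}\label{thm:B}
Let $\Bbbk$ be an infinite field. For $w\in S_n$ there are Soergel bimodules $D_w$, with compatible
actions of $\sltwo$ and its divided powers, which have the following properties.
\begin{enumerate}
\item Every Bott--Samelson bimodule has an $\sltwo$-stable filtration, split as a filtration of
graded bimodules, whose subquotients are of the form $D_y\ot V$ with $V$ a finite-dimensional
representation.
\item If $\uw$ is a reduced expression for $w$, then one subquotient of $\BS(\uw)$ is $D_w$ and all
the others have $y<w$. Rex moves identify the copies of $D_w$ for different reduced expressions.
\item $\core\Hom(D_y,D_w)$ is $\Bbbk\cdot\mathrm{id}$ if $y=w$, and is zero otherwise.
\end{enumerate}
\end{thm}

This proves the $\sltwo$-adapted Soergel categorification conjecture \cite[Conjecture 3.11]{EQ}.
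Some terms in that conjecture are only described informally in \cite{EQ}, and
\S\ref{subsec:compare} says exactly how we read them. The classes $[D_w]$ form a basis of a
$\Z[q+q^{-1}]$-form of the Hecke algebra, whose structure constants are characters of $SL_2$
(Corollary \ref{cor:basis}).

\subsection{The projective line}

The core of $\Bbbk[x]$ consists of the constants, which are the functions that extend to $\PP^1$.
In the same way, morphism spaces in $\UC^+(\mathfrak g)$ and $\HC(S_n)$ extend to
$SL_2$-equivariant vector bundles on $(\PP^1)^n$, and the core is the space of global sections. We
must therefore show that a globally defined morphism cannot degenerate at any point. The basic
reason is that a map between trivial bundles on a projective variety is a constant matrix. To
exploit this we freeze one coordinate at a time. It turns out that pulling out an outermost strand
twists by a line bundle in the coordinate of that strand alone, and this permits an induction on $n$.

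\begin{rem}
Several tools are borrowed. Sheaves of Hecke algebras on symmetric powers of a curve appear in
\cite{GKV}, and derivations of Bott--Samelson bimodules in \cite{KR,EQHecke}. Support filtrations
and their exact structure are due to Soergel and Fiebig \cite{Soe,Fie}; for parabolic filtrations
see also \cite{XZ}. Induction by removing a strand is familiar from link homology \cite{Ras}. The
complexes in Lemma \ref{lem:complex} are a version of the categorified adjoint action of Vera
\cite{Ver}, which follows Kang and Kashiwara \cite{KK}.
\end{rem}

\subsection{Conclusion}

After the generalities of \S\ref{sec:basics}, we prove Theorem \ref{thm:A} for KLR algebras in
\S\ref{sec:KLR}, for the Hecke category in \S\ref{sec:hecke}, and for $\UC(\sltwo)$ and
$\dot\UC(\sltwo)$ in \S\ref{sec:U}. Theorem \ref{thm:B} is proved in \S\ref{sec:soergel}. We do not
treat the full $2$-category $\UC(\mathfrak g)$ in higher rank, nor $p$-dg Grothendieck groups.

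\section{Cores as global sections}\label{sec:basics}

The equation $fgf=f$ is linear in $g$, so Theorem \ref{thm:A} may be proved after extending scalars.
From now on $\Bbbk$ is infinite. Conditions on points, fibers and lines are imposed over its
algebraic closure.

\subsection{Equivariant bundles}

Let $X=(\PP^1)^n$ and $G=SL_2$. For $g\in G$ write $gx=(\alpha x+\beta)/(\gamma x+\delta)$ and
$J_k=\gamma x_k+\delta$. Then $g$ acts on rational sections of $\OC(b_1,\dots,b_n)$ by
\[ \sigma\longmapsto J_1^{b_1}\cdots J_n^{b_n}\,\sigma(gx_1,\dots,gx_n). \]
Let $u(t)$ be the substitution $x\mapsto x/(1-tx)$. For any equivariant bundle, we define operators
on sections over $\Aff^n$ by expanding $u(t)$ as $\sum t^k\dup^{(k)}$, and $x\mapsto x+t$ as
$\sum t^k\ddown^{(k)}$. The diagonal torus supplies the grading. The line bundle above yields the
module $R\langle-\sum b_kx_k\rangle$ of \cite{EQ}.

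\begin{lem}\label{lem:core}
If $E$ is an equivariant vector bundle on $X$, then $\core H^0(\Aff^n,E)=H^0(X,E)$.
\end{lem}

\begin{proof}
The global sections form a finite-dimensional algebraic representation of $G$, so they lie in the
core. If $\sigma$ is in the core, then its translate by $u(t)$ is a polynomial in $t$ with
coefficients in $H^0(\Aff^n,E)$. Hence $\sigma$ is regular on $u(t)\Aff^n$ for every $t\in\Bbbk$,
and these open sets cover $X$.
\end{proof}

A map of trivial bundles on a product of projective lines has constant rank, trivial kernel and
trivial cokernel. An extension of trivial bundles on such a product is trivial, since $H^1(\OC)=0$.
We use these facts without comment.

\subsection{Wide subcategories}

A full subcategory of an abelian category is \emph{wide} if it is closed under kernels, cokernels
and extensions.

\begin{lem}[{Ringel \cite[\S1.2]{Rin}}]\label{lem:ringel}
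Let $S_a$ be objects of a $\Bbbk$-linear abelian category, with $\End(S_a)=\Bbbk$ and
$\Hom(S_a,S_b)=0$ for $a\ne b$. The objects admitting a finite filtration with subquotients among
the $S_a$ form a wide subcategory.
\end{lem}

\section{The core of the KLR algebra}\label{sec:KLR}

In this section $\Bbbk$ is algebraically closed.

\subsection{Definition of the action}

Let the quiver have $m_{ij}$ arrows from $i$ to $j$. Put $i\cdot i=2$, and for $i\neq j$ put
$i\cdot j=-m_{ij}-m_{ji}$ and $Q_{ij}(u,v)=(u-v)^{m_{ij}}(v-u)^{m_{ji}}$. For $\nu=\sum\nu_i\,i$ of
height $n$, let $A=A_\nu$ be the corresponding KLR algebra. It is generated by dots $x_k$, crossings
$\psi_k$, and idempotents $e_\bi$ indexed by words of weight $\nu$.

We recall two facts from \cite{KL09,KL11,Rou}. The \emph{basis theorem} says that the elements
$\psi_we_\bi$, $w\in S_n$, are a basis of $A$ over $R$. Also, $A$ acts faithfully on
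$\bigoplus_\bi Re_\bi$, where $\psi_ke_\bi$ acts by the Demazure operator $\partial_k$ if
$i_k=i_{k+1}$, and by $(x_{k+1}-x_k)^{m_{i_ki_{k+1}}}s_k$ otherwise.

Identify $Re_\bi$ with the sections over $\Aff^n$ of
\[ L_\bi=\OC(b_1,\dots,b_n),\qquad b_k=\sum_{l>k}(\delta_{i_ki_l}-m_{i_ki_l}). \]
Since $gx_k-gx_{k+1}=(x_k-x_{k+1})/(J_kJ_{k+1})$, conjugation by $g\in G$ is given by
\begin{equation}\label{eq:action}
x_k\mapsto gx_k,\qquad \psi_ke_\bi\mapsto
\begin{cases}J_k\psi_kJ_{k+1}e_\bi& i_k=i_{k+1},\\
J_k^{\,i_k\cdot i_{k+1}}\psi_ke_\bi& i_k\ne i_{k+1}.\end{cases}
\end{equation}
These formulas are integral and involve only the strands being acted on. Expanding them gives a
monoidal $\sltwo$ action with integral divided powers, in which
\[ \ddown(\psi_k)=0,\qquad
\dup(\psi_ke_\bi)=\big(\delta_{i_ki_{k+1}}-(i_k\cdot i_{k+1})\,x_k\psi_k\big)e_\bi. \]
In simply laced type this is \cite[Definition 4.3]{EQ}.

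Let $\pi\colon X\to Y_n=X/S_n$. By \eqref{eq:action}, the translates of $A$ agree on the overlaps of
the translates of $\Aff^n/S_n$. They glue to an equivariant sheaf of algebras $\AC=\AC_\nu$ on
$Y_n$. It contains $\pi_*\OC_X$, so any $\AC$-module is also a sheaf on $X$. Modules over $\AC$ are
coherent left modules unless we say otherwise. Put $P_\bj=\AC e_\bj$. By Lemma \ref{lem:core},
\begin{equation}\label{eq:KLRcore}
\Hom_\AC(P_\bi,P_\bj)=\core(e_\bi Ae_\bj).
\end{equation}

\subsection{Removing a strand}

For $\nu=\mu+\mu'$, let $\Res_{\mu,\mu'}$ denote the usual restriction to $A_\mu\ot A_{\mu'}$ or
$\AC_\mu\boxtimes\AC_{\mu'}$, and let $\Ind$ be its left adjoint. By the basis theorem, both are
exact and preserve projectives. For $a\in\PP^1$, let $\Res_i^aM$ be the $\AC_{\nu-i}$-module
obtained from $\Res_{i,\nu-i}M$ by setting $x_1=a$.

\begin{lem}\label{lem:mackey}
The module $\Res_{i,\nu-i}P_\bj$ has a filtration with subquotients of the form
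$\OC(b)\boxtimes P_{\bj'}$.
\end{lem}

\begin{proof}
For each $k$ with $j_k=i$, let $v_k=\psi_1\cdots\psi_{k-1}e_\bj$. By the basis theorem, on the
affine chart the restriction is the direct sum of the submodules generated by the $v_k$. The $k$th
one is $\Bbbk[x_1]\ot A_{\nu-i}e_{\bj'}$, where $\bj'$ omits the $k$th letter of $\bj$.

Apply \eqref{eq:action} to $v_k$ and move all functions to the left. Every factor $J$ sits on the
strand which ends in position $1$, so the leading term is $J_1^bv_k$ with $b=\sum_{l<k}i\cdot j_l$.
Each other term omits some crossings. If $\psi_l$ is the first one omitted, then the later crossings
commute with $\psi_1\cdots\psi_{l-1}$, and the term lies in the submodule generated by $v_l$. So the
filtration by $k$ is equivariant, with the stated subquotients.
\end{proof}

Let $\varphi_ke_\bi$ be $(1-(x_k-x_{k+1})\psi_k)e_\bi$ if $i_k=i_{k+1}$, and $\psi_ke_\bi$
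otherwise. These \emph{intertwiners} satisfy $\varphi_kp=s_k(p)\varphi_k$ for $p\in R$, and
$\varphi_k^2e_\bi$ is a power of $x_k-x_{k+1}$ up to sign. When $x_k\neq x_{k+1}$, they identify the
fiber of $e_\bi M$ at $x$ with the fiber of $e_{s_k\bi}M$ at $s_kx$, naturally in $M$.

\begin{defn}
An $\AC$-module is \emph{level} if it is a vector bundle on $X$ which is trivial on every
$x_n$-line, that is, on every line where only $x_n$ varies.
\end{defn}

\begin{prop}\label{prop:KLRlevel}
A morphism $f$ of level modules has constant rank on each $e_\bi$-component. Level modules form a
wide subcategory which contains every $P_\bj$.
\end{prop}

\begin{proof}
This is clear for $n=1$. For $n>1$, the functor $\Res_i^a$ preserves level modules. By induction,
the rank of $e_\bi f$ at $x$ is a function $r_\bi(x_1)$ of the first coordinate. The intertwiner
$\varphi_1$ gives $r_\bi(x_1)=r_{s_1\bi}(x_2)$ whenever $x_1\ne x_2$, so $r_\bi$ is constant. Thus
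kernels and cokernels are vector bundles whose formation commutes with restriction to lines, and
level modules form a wide subcategory. The $P_\bj$ are level by Lemma \ref{lem:mackey} and induction.
\end{proof}

Let $\CC_\nu$ be the smallest wide subcategory containing all $P_\bj$. Its objects are level, so they
have finite length in $\CC_\nu$. It is stable under $G(\Bbbk)$. The functor $\Res_i^a$ is exact on
level modules, so it sends $\CC_\nu$ to $\CC_{\nu-i}$ by Lemma \ref{lem:mackey}.

\begin{thm}\label{thm:KLR}
Every object of $\CC_\nu$ is a locally projective $\AC$-module.
\end{thm}

A map of projective $A$-modules with projective cokernel is split. So by \eqref{eq:KLRcore}, this
implies Theorem \ref{thm:A} for $\UC^+(\mathfrak g)$. We prove Theorem \ref{thm:KLR} by induction on
$n$ in the rest of this section.

\subsection{Two special weights}\label{subsec:special}

Suppose that $\nu=ni$. Then $L_\bi=\OC(n-1,\dots,1,0)$. The monomial basis of $V_n=H^0(L_\bi)$ is a
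basis of $R$ over $R^{S_n}$, so $\pi_*L_\bi=\OC\ot V_n$ by equivariance. Therefore
\begin{equation}\label{eq:NH}
\AC_{ni}=\OC_{Y_n}\ot\End(V_n).
\end{equation}
Level modules are locally free over $Y_n$, and hence locally projective.

Suppose next that $\nu=j+ai$ with $1\le a\le m:=-i\cdot j$. By \eqref{eq:NH}, the module attached to
the word $i^kj\,i^{a-k}$ is $P_k\ot(V_k\ot V_{a-k})^*$, where $P_k$ is an equivariant module
extending the projective $\EC_i^{(k)}\EC_j\EC_i^{(a-k)}$. By the basis theorem, on the affine chart
$\Hom(P_k,P_l)$ is spanned by polynomials times thick diagrams in which $r$ strands cross the
$j$-strand in one direction and $s$ cross it in the other, with $r-s=k-l$. Such a diagram has degree
\[ m(r+s)-2rs-(r+s)(a-r-s)=r^2+s^2+(r+s)(m-a); \]
compare \cite[14.5.4]{Lus}. So apart from multiples of the identity, all degrees are positive. The
global morphisms form a finite-dimensional representation of $G$, whose weights are symmetric about
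zero. Hence $\Hom_\AC(P_k,P_l)=\delta_{kl}\Bbbk$. By Lemma \ref{lem:ringel}, each object of
$\CC_\nu$ is filtered by the $P_k$, and is locally projective.

From now on $\nu$ is of neither form.

\subsection{Away from the diagonal}

View points of $Y_n$ as effective divisors on $\PP^1$. The \emph{diagonal} is the curve of divisors
supported at a single point.

We use the following standard factorization. Let $y=y'+y''$, where $y'$ and $y''$ have disjoint
supports. In the completion $\widehat A$ of $\AC$ at $y$, let $\epsilon$ be the idempotent on which
the first $\deg y'$ dots have spectrum $y'$. The intertwiners give
$\widehat A\epsilon\widehat A=\widehat A$. The basis theorem identifies
$\epsilon\widehat A\epsilon$ with the sum of the completions of $\AC_\mu\boxtimes\AC_{\mu'}$ at
$(y',y'')$, over $\mu$ of height $\deg y'$. Thus $M$ is projective at $y$ as soon as these
$\Res_{\mu,\mu'}M$ are locally projective.

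\begin{lem}\label{lem:offdiag}
Let $M\in\CC_\nu$. Then $\Res_{\mu,\mu'}M$ is locally projective whenever $\mu,\mu'\ne0$. In
particular, $M$ is locally projective away from the diagonal.
\end{lem}

\begin{proof}
Let $\mu$ have height $r$. Fix $y\in Y_r$ and a simple right module $L$ for the fiber $\AC_\mu(y)$.
Because $M$ is a vector bundle on $X$, the restriction of $\Res_{\mu,\mu'}M$ to
$\{y\}\times Y_{n-r}$ is filtered, as an $\AC_{\mu'}$-module, by modules
$\Res_{i_r}^{a_r}\cdots\Res_{i_1}^{a_1}M$. So it lies in $\CC_{\mu'}$. Both $\AC_\mu$ and
$\Res_{\mu,\mu'}M$ are flat over $Y_r$, so a free resolution of $L$ over $\AC_\mu(y)$ computes
\[ T_k=\Tor_k^{\AC_\mu}(L,\Res_{\mu,\mu'}M). \]
Hence $T_k\in\CC_{\mu'}$, and by induction $T_k$ is locally projective. If $T_k=0$ for all $k>0$ and
all $y,L$, then $\Res_{\mu,\mu'}M$ has no higher $\Tor$ with any simple module $L\boxtimes L'$, and
we are done.

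For $r=1$ this vanishing holds by flatness. By factorization, $M$ is therefore projective at every
divisor containing a point of multiplicity one. For arbitrary $r$, the divisor $y+y'$ has such a
point when $y'\in Y_{n-r}$ is general. So for $k>0$ the vector bundle $T_k$ vanishes generically,
and is zero.
\end{proof}

\subsection{On the diagonal}

Fix a vertex $i$. Let $e$ be the sum of the $e_\bi$ over words beginning with $i$. For a right
$A$-module $L$, let $\varepsilon(L)$ be the largest $r$ such that $Le_\bi\ne0$ for some word
beginning with $i^r$ (and let $\varepsilon(0)=0$). We need the following standard observation.
\begin{itemize}
\item[$(*)$] If $r\geq 1$ and $\varepsilon(L)\le r$, then the kernel and cokernel of the counit
$\Ind\Res_{ri,\nu-ri}L\to L$ have $\varepsilon<r$.
\end{itemize}
Indeed, the induced module is a direct sum over shuffles of $i^r$ with words not beginning with $i$,
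and only the trivial shuffle begins with $i^r$. So the counit becomes an isomorphism on applying
$\Res_{ri,\nu-ri}$.

Write $\add(P)$ for the class of summands of finite sums of copies of $P$.

\begin{lem}\label{lem:complex}
For any weight $\nu$ and any word $\bj$ of weight $\nu$, there is a complex $K_\bj$ of right
$A_\nu$-modules in homological degrees $0,\dots,\nu_i$, such that the term in degree zero is
$e_\bj A$, the other terms lie in $\add(eA)$, and $K_\bj\, e$ is acyclic.
\end{lem}

\begin{proof}
For the empty word take $\Bbbk$. Let $\circ$ denote the induction product, which is exact. For
$j\ne i$, put $K_{\bj j}=K_\bj\circ A_j$. The homology of $K'=K_\bj\circ A_i$ has
$\varepsilon\le1$, and we let $K_{\bj i}$ be the cone of the counit $\Ind\Res K'\to K'$, where
$\Res$ splits off an initial letter $i$. By $(*)$ its homology is killed by $e$. The remaining
properties are immediate.
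\end{proof}

\begin{lem}\label{lem:depth}
Let $S$ be a finitely generated $A$-module which is projective over $R^{S_n}$, and which lies in
$\add(Ae)$ locally away from the diagonal. Then $S$ has a resolution by modules in $\add(Ae)$.
\end{lem}

\begin{proof}
It suffices to prove $S=AeS$, because the kernel of a surjection $(Ae)^r\to S$ satisfies the same
hypotheses.

If $\nu_i=n-1$, then $\nu=j+ai$ with $a>-i\cdot j$, as we have excluded the weights of
\S\ref{subsec:special}. The categorified Serre relation \cite{KL11,Rou} makes the projective module
of the word $j\,i^a$ a summand of a sum of projectives of words beginning with $i$. So $A=AeA$.

Otherwise $\nu_i\le n-2$. The complex $K_\bj\ot_AS$ consists of projective $R^{S_n}$-modules and has
length $\nu_i$. Its homology is supported on the diagonal, which has codimension $n-1>\nu_i$. We
claim it is acyclic. If not, localize at a minimal prime of the support of the homology. By the
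acyclicity lemma \cite{PS} we get a free resolution of a nonzero module of finite length which is
shorter than the dimension of the regular local ring. This contradicts the Auslander--Buchsbaum
formula. Exactness in degree zero now gives $e_\bj S\subset AeS$ for every $\bj$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KLR}]
The group $G$ is transitive on the diagonal. By Lemma \ref{lem:offdiag}, it suffices to show that a
simple object of $\CC_\nu$ is projective at the origin. Such an object is a subquotient in $\CC_\nu$
of some $P_\bj$. Let $i=j_1$, and let $S$ be its module of sections on the affine chart. By Lemma
\ref{lem:offdiag}, $S$ is locally a summand of $Ae_\bj$ away from the diagonal, so Lemma
\ref{lem:depth} applies.

Below, $L$ ranges over finite-dimensional right modules on which the dots are nilpotent. If
$\varepsilon(L)=0$, then $\Tor_k(L,S)=0$ for all $k$ by Lemma \ref{lem:depth}. If $L$ is induced
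from $A_\mu\ot A_{\mu'}$ with $\mu,\mu'\ne0$, then $\Tor_k(L,S)=0$ for $k>0$ by Lemma
\ref{lem:offdiag}. Induction on $\varepsilon(L)$, using $(*)$, now shows that $\Tor_k(L,S)=0$ for
$k>\varepsilon(L)$.

So there is a largest $k$ such that $\Tor_k(-,S)$ is not identically zero on these modules, and this
functor is left exact. A simple $L$ embeds in a module coinduced from a simple
$A_{\nu-j}\ot A_j$-module $L'\boxtimes L''$, for some $j$. By \cite[Theorem 2.2]{LV}, that
coinduced module is isomorphic to $\Ind(L''\boxtimes L')$. If $k>0$, it follows that $\Tor_k(L,S)=0$
for all simple $L$, a contradiction. Thus $k=0$, and $S$ is projective at the origin.
\end{proof}

\section{The core of the Hecke category}\label{sec:hecke}

We identify $\HC(S_n)$ with the category of Bott--Samelson bimodules. For the permutation
realization this is valid over any field \cite{EK,EW,Abe}.

\subsection{Definition of the sheaves}

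Use coordinates $x_k,y_k$ on $X\times X$. For $w\in S_n$ let $X_w$ be the graph
$\{y_k=x_{w(k)}\}$, with structure sheaf $\OC_w$. Let $Z_n$ be the reduced union of the graphs. In
\S\S\ref{sec:hecke}--\ref{sec:soergel}, a \emph{bimodule sheaf} is a coherent sheaf on $Z_n$ whose
pushforward to the first factor is a vector bundle. We always regard it as a sheaf on this copy of
$X$, and ``locally'' refers to $X$. Convolution, written as juxtaposition, is the tensor product of
bimodules on each translate of $\Aff^n$.

Let $B_i$ be the structure sheaf of $X_1\cup X_{s_i}$, twisted by $\OC(1)$ in the coordinate $y_i$.
Its sections over $\Aff^n$ are $R\ot_{R^{s_i}}R$, with generator in degree $-1$ and
$\dup(1\ot1)=-1\ot x_i$. Products of the $B_i$ are \emph{Bott--Samelson sheaves}. The sections $1$
and $y_i$ trivialize $B_i$ over $\Aff^n$, and hence over $X$ by equivariance. It follows that
\emph{every Bott--Samelson sheaf is a trivial bundle on $X$}.

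\begin{lem}
The resulting $\sltwo$ action on $\HC(S_n)$ is that of \cite[Definition 5.2]{EQ}.
\end{lem}

\begin{proof}
Both actions are monoidal and defined over $\Z$, so we compare them on generators in characteristic
zero. They agree on polynomials. Both lowering operators kill the other generators for degree
reasons. Our $\dup$ multiplies the dot $B_i\to R$ by $x_i$, and the dot $R\to B_i$ by $x_{i+1}$. It
places $-x_i$ between the outputs of the split. Since
$\dup\partial_i=\partial_i\dup-(x_i+x_{i+1})\partial_i$ on $R$, it places $-x_{i+1}$ between the
inputs of the merge. These are the formulas of \cite{EQ}.

Let $\phi$ be a $4$- or $6$-valent vertex. A dot on any input turns $\phi$ into a sum of diagrams
built from one-color generators. So the two values of $\dup(\phi)$ agree on all generic components
of the source except the top one. On the top component the formula of \cite{EQ} gives zero, since
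its terms have broken strands. Ours gives zero too, since $\phi$ preserves $1\ot\cdots\ot1$ and the
two words induce the same line bundle on the top graph. (For $s_1s_2s_1=s_2s_1s_2$ it is
$\OC(0,1,2)$.)
\end{proof}

A bimodule sheaf is \emph{locally Soergel} if it is locally a summand of a sum of Bott--Samelson
sheaves. Let $M^\vee$ be the $\OC_X$-linear dual of $M$, so that $(MN)^\vee\cong M^\vee N^\vee$. The
double cover $X_1\cup X_{s_i}\to X$ has relative dualizing sheaf $\OC(1,1)$ in $y_i,y_{i+1}$. Hence
$B_i^\vee$ is the twist of its structure sheaf by $\OC(1)$ in $y_{i+1}$. Let $M^\dagger$ be
$M^\vee$ with both lists of coordinates reversed. Then $B_i^\dagger\cong B_{n-i}$, so $\dagger$
preserves Bott--Samelson sheaves.

\subsection{Reminders: support filtrations}

The affine versions of the statements in this subsection are in \cite{Soe,Fie,Abe}. We include short
proofs, valid in any characteristic.

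The generic fiber of a bimodule sheaf $M$ is a direct sum of \emph{components} indexed by $S_n$.
For $I\subset S_n$, let $M_I$ be the subsheaf of sections whose components outside $I$ vanish. An
\emph{ideal} is a downward closed set in the Bruhat order. Choose a linear extension of this order,
with initial segments $I_k=I_{k-1}\cup\{w_k\}$, and put $\gr_{w_k}M=M_{I_k}/M_{I_{k-1}}$. This is a
lattice in the $w_k$-component. Call $M$ \emph{flagged} if every $\gr_wM$ is a vector bundle.

Neither this condition nor, when it holds, the lattices depend on the linear extension. It is enough
to exchange two adjacent incomparable elements. They do not differ by a reflection, so their graphs
meet in codimension at least two. The corresponding two-step subquotient is a vector bundle, so its
decomposition into components extends across that locus.

For flagged $M$ and a difference $C=I\setminus I'$ of ideals $I'\subset I$, we therefore have a
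flagged sheaf $\gr_CM=M_I/M_{I'}$, whose pieces are the $\gr_wM$ for $w\in C$. A short exact
sequence of flagged sheaves is \emph{strict} if it is exact on each $\gr_w$. Locally split sequences
are strict.

Let $H_w$ be the sum of the divisors $\{x_a=x_b\}$, over transpositions $t=(a,b)$ with $tw<w$.

\begin{lem}\label{lem:flags}
\begin{enumerate}
\item The functor $M\mapsto MB_i$ preserves flagged sheaves and strict sequences.
\item A locally Soergel sheaf $S$ is flagged, and $\sHom(S,-)$ is exact on strict sequences.
\item If $S$ is locally Soergel, then $S_{\{w\}}=(\gr_wS)(-H_w)$. Consequently
\begin{equation}\label{eq:stalk}
\sHom(S,\OC_w)=(S^\vee)_{\{w\}}=(\gr_wS^\vee)(-H_w).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $Is_i=I$ then $(MB_i)_I=M_IB_i$. Choose a linear extension in which each pair $C=\{w,ws_i\}$
is adjacent. On $\gr_CM$, the $s_i$-invariant functions of $y$ act through $\OC_X$. Hence
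$\gr_C(MB_i)=\gr_CM\ot_{\OC_X}\OC_wB_i$. Each of its two pieces is $\gr_CM$ tensored with a line
bundle, naturally in $M$.

(2) The first claim follows from (1). On an affine chart $B_i$ is self-adjoint, so
$\Hom(B_{i_1}\cdots B_{i_r},M)=\gr_1(MB_{i_r}\cdots B_{i_1})$, which is exact in $M$ by (1).

(3) Both sides are reflexive, so we compare them in codimension one. They can differ only along a
component $\{\alpha=0\}$ of $H_w$, where $X_w$ generically meets just one other graph $X_{tw}$.
There is a function which is $\alpha$ on $X_w$ and zero on $X_{tw}$, so
$\alpha\gr_wS\subset S_{\{w\}}$. Conversely, at this generic point any functional on $\gr_wS$ is a
morphism $S\to\OC_w$. By (2) it lifts along the strict surjection $\OC_{X_w\cup X_{tw}}\to\OC_w$, so
it sends $S_{\{w\}}$ into $\alpha\OC_w$.
\end{proof}

\subsection{A criterion for splitting}

\begin{prop}\label{prop:criterion}
Let $f\colon S\to S'$ be a morphism of locally Soergel sheaves. If $\gr_wf$ and $\gr_w(f^\vee)$ have
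constant rank for all $w$, then $f$ is split over every affine open set.
\end{prop}

\begin{proof}
We must show that $f$ is in the image of the $\OC_X$-linear map $g\mapsto fgf$. This can be checked
over each completed local ring of $X$, where the Krull--Schmidt theorem holds. After removing a
direct summand which is an isomorphism, we may assume that $f$ lies in the radical of the category.
We show that $f=0$.

If not, choose $w$ maximal such that $f$ is nonzero on the $w$-component. Let $S^w$ be the reflexive
hull of the image of $S$ in its $w$-component. It is the lattice dual to $\Hom(S,\OC_w)$. By
maximality, $f(S)\subset S'_I$ for an ideal $I$ in which $w$ is maximal. As $\gr_wS'$ is free, we get
\[ f(\gr_wS)\subset f(S^w)\subset\gr_wS'. \]
The first module is a direct summand of the third, and has the same rank as the second. So
$f(\gr_wS)=f(S^w)$. By \eqref{eq:stalk} and the hypothesis on $f^\vee$, this is a nonzero direct
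summand of $(S')^w$. Hence there are $v\in\gr_wS$ and $\xi\colon S'\to\OC_w$ with $\xi(f(v))=1$.

Let $B$ be the Bott--Samelson sheaf of a reduced expression for $w$. It has a strict surjection onto
$\gr_wB\cong\OC_w$. By Lemma \ref{lem:flags}(2), $\xi$ lifts to $h\colon S'\to B$, and the map
$B\to\OC_w\xrightarrow{v}\gr_wS$ lifts to $g\colon B\to S_{\le w}\subset S$. Then $hfg$ acts as the
identity on $\gr_wB$, so it is not in the radical. This is a contradiction.
\end{proof}

\subsection{Removing a strand}

Let $C_j=\{w\mid w(j)=n\}=S_{n-1}c_j$, where $c_j=s_{n-1}\cdots s_j$. Each union
$C_j\cup\dots\cup C_n$ is an ideal, and $v\mapsto vc_j$ is an isomorphism of posets
$S_{n-1}\to C_j$. Forgetting the coordinate $y_j=x_n$ identifies $\bigcup_{w\in C_j}X_w$ with
$Z_{n-1}\times\PP^1$.

For flagged $M$, let $\Res_jM$ be $\gr_{C_j}M$ regarded as a sheaf on $Z_{n-1}\times\PP^1$. Flags
and strict sequences make sense there, since this is also the part of $Z_n$ indexed by $S_{n-1}$.
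Let $\Res_j^aM$ be its restriction to $x_n=a$. This is a flagged sheaf for $S_{n-1}$, and
\begin{equation}\label{eq:grres}
\gr_v\Res_j^aM=(\gr_{vc_j}M)|_{x_n=a}.
\end{equation}
Below, $(b)$ denotes the twist by $\OC(b)$ in the coordinate $x_n$.

\begin{lem}\label{lem:res}
Let $M$ be flagged. If $j\ne i,i+1$, then $\Res_j(MB_i)=(\Res_jM)B_{i'}$, where $i'=i$ for $j>i+1$
and $i'=i-1$ for $j<i$. For the other two cosets there is a strict sequence
$0\to\Res_{i+1}M\to N\to\Res_iM\to0$ such that
\[ \Res_i(MB_i)=N(1),\qquad \Res_{i+1}(MB_i)=N(-1). \]
Consequently, if $B$ is Bott--Samelson, then $\Res_jB$ is built by strict extensions from sheaves
$B'\boxtimes\OC(b)$, with $B'$ Bott--Samelson for $S_{n-1}$.
\end{lem}

\begin{proof}
In the first case, $C_j$ is a difference of $s_i$-stable ideals, so $\gr_{C_j}$ commutes with
convolution by $B_i$. The same is true of $C=C_i\cup C_{i+1}$.

On the support of $\gr_CM$, the divisor $y_i+y_{i+1}$ on $\PP^1$ contains $x_n$. Write it as
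$x_n+u$, where $u$ is a morphism to $\PP^1$. Let $N$ be the pushforward of $\gr_CM$ along the finite
map which replaces $(y_i,y_{i+1})$ by $u$. If $I$ is an ideal of $S_{n-1}$, then
$Ic_{i+1}\cup Ic_i$ is downward closed in $C$, because the projection to $S_n/\langle s_i\rangle$
preserves order. Hence $\gr_vN=\gr_{\{vc_{i+1},vc_i\}}M$, which gives the strict sequence.

Now $\gr_C(MB_i)$ is the pullback of $N$ to the double cover $\{y_i=x_n\}\cup\{y_i=u\}$, twisted by
$\OC(1)$ in $y_i$. Restriction to the first branch gives the quotient $N(1)$. The kernel lives on
the second branch. It is $N$ twisted by $\OC(1)$ in $u$ and by the ideal of the diagonal, which is
$\OC(-1,-1)$ in $(u,x_n)$. The twists in $u$ cancel, leaving $N(-1)$.

The last statement follows by induction on the length of the word, using Lemma \ref{lem:flags}(1).
\end{proof}

\subsection{Level sheaves}

\begin{defn}
A flagged sheaf $M$ is \emph{level} if it is a trivial bundle on $X$ and, when $n>1$, every
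$\Res_j^aM$ is level.
\end{defn}

Level sheaves are closed under strict extensions. By Lemma \ref{lem:res} and induction on $n$,
Bott--Samelson sheaves are level.

\begin{prop}\label{prop:rank}
If $f$ is a morphism of level sheaves, then every $\gr_wf$ has constant rank.
\end{prop}

\begin{proof}
Let $U\subset X$ be the set of points with distinct coordinates. Over $U$ the graphs are disjoint,
so $f=\bigoplus_w\gr_wf$. The ranks of the summands are lower semicontinuous, and their sum is
constant because $f$ is a map of trivial bundles. Hence each is constant on the connected set $U$.
By \eqref{eq:grres} and induction on $n$, each is also constant on every slice $\{x_n=a\}$. Every
slice meets $U$.
\end{proof}

\begin{thm}\label{thm:hecke}
Consider the locally Soergel sheaves $S$ such that $S$ and $S^\dagger$ are level. Any morphism
between two of them is split over every affine open set. They form an abelian category, closed under
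kernels, cokernels and locally split extensions of sheaves.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:rank} to $f$ and $f^\dagger$, and then apply Proposition
\ref{prop:criterion}. The kernel and cokernel of $f$ are thus locally Soergel. Their formation
commutes with iterated $\Res_j^a$, which turns $f$ into a map of trivial bundles. So they are level.
The same holds for $f^\dagger$. Closure under locally split extensions is clear.
\end{proof}

This category contains the Bott--Samelson sheaves. Together with Lemma \ref{lem:core}, this proves
Theorem \ref{thm:A} for $\HC(S_n)$.

\section{The $\sltwo$-adapted Soergel categorification theorem}\label{sec:soergel}

Let $\CC_n$ be the smallest full subcategory of sheaves on $Z_n$ which contains the Bott--Samelson
sheaves and is closed under kernels, cokernels and locally split extensions. By Theorem
\ref{thm:hecke} it is abelian of finite length, and all its short exact sequences are locally split.
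Convolution preserves such sequences in each variable, so $\CC_n$ is closed under convolution.
Similarly, $T\boxtimes\OC\in\CC_n$ for $T\in\CC_{n-1}$.

\subsection{Counting simple objects}

\begin{lem}\label{lem:beilinson}
For $S\in\CC_n$ and $a\gg0$, there are $T,T'\in\CC_{n-1}$ and a strict sequence
\[ 0\to T'\boxtimes\OC(-a-1)\to T\boxtimes\OC(-a)\to\Res_jS\to0. \]
\end{lem}

\begin{proof}
Let $p\colon Z_{n-1}\times\PP^1\to Z_{n-1}$ be the projection, and put $T_a(S)=p_*((\Res_jS)(a))$.
By Serre vanishing, for $a\gg0$ this sheaf is flagged with pieces $p_*((\gr_v\Res_jS)(a))$, and any
given strict sequence has strict pushforward. The resolution of the diagonal of $\PP^1$ \cite{Bei}
gives the displayed sequence with $T=T_a(S)$ and $T'=T_{a-1}(S)$. It gives the same sequence on each
$\gr_v$, so the sequence is strict.

It remains to see that $T_a(S)\in\CC_{n-1}$ for $a\gg0$. For Bott--Samelson $S$ this follows from
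Lemma \ref{lem:res}, since a strict extension of locally Soergel sheaves is locally split by Lemma
\ref{lem:flags}(2). The property passes to kernels, cokernels and extensions by the exactness just
noted.
\end{proof}

\begin{thm}\label{thm:count}
The category $\CC_n$ has at most $n!$ simple objects.
\end{thm}

\begin{proof}
The category $\CC_1$ consists of trivial bundles on $\PP^1$. For $n>1$ and $T\in\CC_{n-1}$, put
\[ I_j(T)=(T\boxtimes\OC)B_{n-1}\cdots B_j\in\CC_n,\qquad 1\le j\le n. \]
These functors are exact. By induction, it suffices to show that the classes $[I_j(T)]$ generate
$K_0(\CC_n)$.

We first embed $\CC_n$ in a derived category. Let $\MC$ be the abelian category of sheaves of right
modules over the locally unital algebra $\bigoplus_{B,B'}\sHom(B,B')$, where $B,B'$ run over
Bott--Samelson sheaves. The functor $h(M)=\bigoplus_B\sHom(B,M)$ sends strict sequences to exact
sequences. For $S$ locally Soergel, $hS$ is locally projective of finite type, so
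\begin{equation}\label{eq:ext}
\Ext^k_\MC(hS,hM)=H^k(X,\sHom(S,M)).
\end{equation}
Thus $h$ identifies $\CC_n$ with a wide subcategory of $\MC$, and we drop $h$ from the notation. Let
$\DC\subset D^b(\MC)$ consist of the complexes with cohomology in $\CC_n$.

Let $N_j(T,a)$ be the sheaf supported on $C_j$ whose $\Res_j$ is $T\boxtimes\OC(a)$. Let
$\TC\subset\DC$ be the triangulated subcategory generated by all $I_j(T)$, and let
$\NC\subset D^b(\MC)$ be the one generated by all $N_j(T,n-j-1)$. We do not adjoin direct summands.

\emph{Step 1: $\Hom(\DC,\NC)=0$.} Let $S\in\CC_n$. The pieces of a level sheaf are trivial on
$x_1$-lines, by iterating \eqref{eq:grres}. Since $S^\dagger$ is level, $\gr_wS^\vee$ is trivial on
$x_n$-lines. For $w\in C_j$, exactly $n-j$ components of $H_w$ involve $x_n$. By \eqref{eq:stalk},
$\sHom(S,\OC_w)$ is therefore a sum of copies of $\OC(j-n)$ on each $x_n$-line. By Lemma
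\ref{lem:flags}(2), the sheaf $\sHom(S,N_j(T,n-j-1))$ is filtered by the bundles
\[ \sHom(S,\OC_{vc_j})\ot\big(\gr_vT\boxtimes\OC(n-j-1)\big). \]
Each is a sum of copies of $\OC(-1)$ on every $x_n$-line, and so has no cohomology. Now use
\eqref{eq:ext}.

\emph{Step 2: $\CC_n$ lies in the triangulated category $\langle\TC,\NC\rangle$.} We show by
descending induction on $j$ that $N_j(T,a)\in\langle\TC,\NC\rangle$ for all $T$ and $a$. By Lemma
\ref{lem:beilinson}, this implies $\gr_{C_j}S\in\langle\TC,\NC\rangle$ for all $S\in\CC_n$, which
suffices. By Lemma \ref{lem:res}, $I_j(T)$ is supported on $C_j\cup\dots\cup C_n$, and
$\gr_{C_j}I_j(T)=N_j(T,n-j)$. Its other coset pieces lie in $\langle\TC,\NC\rangle$ by induction. So
the claim holds for $a=n-j$. It holds for $a=n-j-1$ by definition. The sequences
$0\to\OC(a-1)\to\OC(a)^2\to\OC(a+1)\to0$ give it for all $a$.

\emph{Step 3.} Since $\Hom(\TC,\NC)=0$, the objects which are an extension of an object of $\NC$ by
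an object of $\TC$ form a triangulated subcategory. By Step 2, each $S\in\CC_n$ fits into a triangle
$P\to S\to N$ with $P\in\TC$ and $N\in\NC$. Then $N\in\DC\cap\NC$, so $N=0$ by Step 1. Hence
$S\in\TC$. Taking Euler characteristics in $K_0(\CC_n)$ expresses $[S]$ through the $[I_j(T)]$.
\end{proof}

\subsection{Equivariant filtrations}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\uw$ be a reduced expression for $w$. The sheaf $\BS(\uw)$ is supported on $\{y\le w\}$, and
its $w$-component has rank one. So it has a smallest subobject in $\CC_n$ with nonzero
$w$-component. That subobject has a unique simple quotient $D_{\uw}$, which is the only composition
factor of $\BS(\uw)$ with nonzero $w$-component. Different elements $w$ give different supports. By
Theorem \ref{thm:count}, $D_w=D_{\uw}$ depends only on $w$ up to isomorphism, and these are all the
simple objects. The division ring $\End(D_w)$ embeds in $\End(\gr_wD_w)=\Bbbk$.

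The group $G(\Bbbk)$ acts on $\CC_n$ and preserves supports, so it fixes each simple object up to
isomorphism. Let $S\in\CC_n$ be equivariant. Its socle filtration, and the isotypic decomposition of
each layer, are stable under $G(\Bbbk)$, and hence under $G$ by density. Taking $S=\BS(\uw)$ makes
$D_w$ equivariant. This structure is unique because $G$ has no nontrivial characters. For general
$S$, an isotypic piece $E$ is then equivariantly isomorphic to $D_y\ot V$ with $V=\Hom(D_y,E)$.

Pass to sections over $\Aff^n$. The filtration splits there, and the degree zero part of a splitting
is again a splitting. This proves (1) and the first sentence of (2). Lemma \ref{lem:core} gives (3).

Finally, let $\uw$ and $\uw'$ differ by one braid relation. By \cite[Definition 5.2]{EQ}, the rex
move in at least one of the two directions is $G$-invariant; call it
$\phi\colon\BS(\uw)\to\BS(\uw')$. It is nonzero on the $w$-component, so it maps one distinguished
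subobject onto the other, and induces an equivariant isomorphism $D_{\uw}\to D_{\uw'}$. The opposite
move $\phi'$ satisfies $\phi\phi'\phi=\phi$ and $\phi'\phi\phi'=\phi'$. It induces the inverse
isomorphism, provided we use filtrations passing through $\ker\phi$ and $\im\phi$, split by
$\phi'\phi$ and $\phi\phi'$. The composite of these isomorphisms along a path of braid relations is
determined by its $w$-component, so it is independent of the path.
\end{proof}

\begin{cor}\label{cor:basis}
The Grothendieck ring of equivariant objects of $\CC_n$ is the $\Z[q+q^{-1}]$-subalgebra of the
Hecke algebra generated by the $[B_i]$. It is free with basis $\{[D_w]\}$, and the structure
constants of this basis are characters of representations of $SL_2$.
\end{cor}

\begin{proof}
Every equivariant object, in particular $D_vD_w$, is filtered by objects $D_y\ot V$. Taking sections
over $\Aff^n$ gives a ring homomorphism to the split Grothendieck ring of Soergel bimodules, which
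is the Hecke algebra. By Theorem \ref{thm:B}(2), the $[D_w]$ are unitriangular over $\Z[q+q^{-1}]$
with respect to a basis $\{[\BS(\uw)]\}$ of that algebra.
\end{proof}

\subsection{Comparison with the conjecture}\label{subsec:compare}

Let $\Bbbk$ have characteristic zero, and write the filtration of Theorem \ref{thm:B} as
$B=F_0\supset F_1\supset\cdots$. Its splitting can be chosen to commute with $\ddown$. Indeed,
$\tau=(x_1+\dots+x_n)/n$ is central with $\ddown(\tau)=1$, so $f\mapsto\sum(-\tau)^k\ddown^{(k)}f$
is a projection onto $\ker\ddown$ which respects composition and degree.

Let $e_k$ be the idempotent corresponding to $F_{k-1}/F_k=D_y\ot V$. Then
$\Hom(B,-)(e_1+\dots+e_k)$ consists of the maps killing $F_k$, so it is $\sltwo$-stable. The
projection $B\to D_y\ot V$ is equivariant on $F_{k-1}$. Its components therefore span a copy of
$V^*$ in the core of
\[ \Hom(B,D_y)\big/\Hom(B,D_y)(e_1+\dots+e_{k-1}). \]
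This is an \emph{$\sltwo$-antastic filtration} as described in \cite[\S3.3]{EQ}.

Cofibrant objects are not formally defined in \cite{EQ}. Following \cite[\S3.2]{EQ}, we take them to
be the objects obtained from the $B\ot V$ by the two-out-of-three principle for equivariant short
exact sequences which split as bimodules. By induction on $w$, each $D_w$ is cofibrant. Conversely,
every cofibrant object comes from an equivariant object of $\CC_n$. As $D_w$ is simple, it has no
nontrivial $\sltwo$ submodule idempotent with cofibrant image. This is how we read
``$\sltwo$-indecomposable''. With these conventions, Theorem \ref{thm:B} gives all three parts of
\cite[Conjecture 3.11]{EQ}.

\begin{rem}
We make no claim about idempotents whose image is not cofibrant, although \cite[Definition 3.1]{EQ}
does not exclude them. Some such restriction is implicit in \cite[Example 3.8]{EQ}, which calls
$B_iB_i\cong B_i\ot\Bbbk^2$ an $\sltwo$-indecomposable object. The tautological subbundle
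$\OC(-1)\subset\OC\ot\Bbbk^2$ gives this object an $\sltwo$-stable bimodule summand, which is not
cofibrant.
\end{rem}

\section{The core of $\UC(\sltwo)$ and of the thick calculus}\label{sec:U}

Here the indecomposable objects are known, and the argument is elementary.

\subsection{Reminders: cups, caps and crossings}

Write $\eta\colon\one_\lambda\to\FC\EC\one_\lambda$ and $\eta'\colon\one_\lambda\to\EC\FC\one_\lambda$
for the cups, and $\epsilon\colon\EC\FC\one_\lambda\to\one_\lambda$ and
$\epsilon'\colon\FC\EC\one_\lambda\to\one_\lambda$ for the caps. Let $h^\lambda$ be the clockwise
bubble of degree two in a region $\lambda$, so that $h^{\lambda+2}=h^\lambda+2x$ across a strand.
The raising operator of \cite[\S6.4]{EQ}, which comes from \cite{EQsmall}, satisfies
\begin{equation}\label{eq:cups}
\dup\eta=(x+h^\lambda)\eta,\quad \dup\epsilon=\epsilon(x-h^\lambda),\quad
\dup\eta'=(1-\lambda)x\eta',\quad \dup\epsilon'=(1+\lambda)\epsilon'x.
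\end{equation}

Let $\sigma\colon\EC\FC\one_\lambda\to\FC\EC\one_\lambda$ be the rotation of the upward crossing
$\psi$ by $\eta$ and $\epsilon$. Slide the bubbles in $\dup\sigma$ inside the cup and the cap. Then
$\dup\sigma$ is the rotation of
\[ -\psi x_1-x_2\psi+(h^{\lambda+2}-h^{\lambda-2})\psi-x_1\psi-\psi x_2. \]
This vanishes, since $h^{\lambda+2}-h^{\lambda-2}=2(x_1+x_2)$. Lauda's decompositions \cite{Lau}
give split exact sequences
\begin{equation}\label{eq:EF}
\begin{aligned}
0\to\one_\lambda^{\oplus\lambda}\xrightarrow{(x^k\eta')}\EC\FC\one_\lambda
\xrightarrow{\ \sigma\ }\FC\EC\one_\lambda\to0&\qquad(\lambda\ge0),\\
0\to\EC\FC\one_\lambda\xrightarrow{\ \sigma\ }\FC\EC\one_\lambda
\xrightarrow{(\epsilon'x^k)}\one_\lambda^{\oplus-\lambda}\to0&\qquad(\lambda\le0),
\end{aligned}
\end{equation}
where $0\le k<|\lambda|$. By \eqref{eq:cups}, $\dup$ acts strictly triangularly on each of the two
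families of maps.

Let $\psi'$ be the rotation of $\psi$ by $\eta'$ and $\epsilon'$ to a downward crossing, and number
downward strands from right to left. Then \eqref{eq:cups} gives $\dup\psi'=-x_1\psi'-\psi'x_2$, as
for upward strands. So \eqref{eq:NH} applies in both cases, and the cores of $\End(\EC^a)$ and
$\End(\FC^a)$ contain $\End(V_a)$.

\subsection{Splitting}

\begin{proof}[Proof of Theorem \ref{thm:A} for $\UC(\sltwo)$ and $\dot\UC(\sltwo)$]
Fix two weights, and let $\UC$ be the category of words in $\EC,\FC$ between them. Let $\dup^{(k)}$
act on $\Bbbk[t]$ by the divided powers of $d/dt$. Let $\MC$ be the abelian category of ungraded
right $\UC[t]$-modules with a compatible action of the $\dup^{(k)}$. A word $P$ gives an object
$P[t]=\Hom(-,P)[t]$ of $\MC$. The invariant elements of $\Hom(P,P')[t]$ are the finite sums
$f(t)=\sum(-t)^k\dup^{(k)}f$. Hence
\[ \Hom_\MC(P[t],P'[t])=\core\Hom(P,P'). \]

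Call $\EC^a\FC^b\one_\lambda$ for $\lambda\le b-a$, and $\FC^b\EC^a\one_\lambda$ for $\lambda>b-a$,
the \emph{canonical words}. The matrix units of $\End(V_a\ot V_b)$ decompose each of them in $\MC$
into copies of one object $P_{a,b}$, corresponding to the divided power word. These divided power
words lift the canonical basis. Their morphism spaces are nonnegatively graded, with only multiples
of identity maps in degree zero \cite[\S9]{Lau}, \cite{KLMS}.

The core of a morphism space is an integrable weight module, so its character is symmetric. So are
the characters of the $V_a$. Dividing by the latter, we see that the core between two divided power
words has a symmetric character supported in nonnegative degrees. It is therefore concentrated in
degree zero, and the $P_{a,b}$ satisfy the hypothesis of Lemma \ref{lem:ringel}.

Let $\CC\subset\MC$ be the resulting wide subcategory. Replacing each map $f$ in \eqref{eq:EF} by
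$f(t)$ only changes the families by unitriangular matrices. So these sequences, and their horizontal
composites with any words, are exact in $\MC$. By induction on length, exchanging adjacent letters
$\EC$ and $\FC$ does not affect whether a word lies in $\CC$. Every word can be made canonical by
such exchanges, so every word lies in $\CC$. For $f$ in the core, the cokernel of $f(t)$ is then
filtered by the $P_{a,b}$, so it is projective over $\UC[t]$. Thus $f(t)$ is split, and setting
$t=0$ splits $f$.

In the thick calculus, the splitter $\EC^{(a)}\to\EC^a$ and the merger $\EC^a\to\EC^{(a)}$ generate
the modules of sections of $\OC(a-1,\dots,0)$ and $\OC(0,\dots,a-1)$ over $\Aff^a$ \cite[\S7]{EQ}.
The mirror statement holds for downward strands \cite{EQbig}. So the splitter, and the merger
decorated with $x_2x_3^2\cdots x_a^{a-1}$, lie in the core, and their composite is $\pm\mathrm{id}$.
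Hence each thick word is a retract of a thin word through core morphisms $\iota$ and $p$. If $f$ is
in the core of the thick calculus, then $\iota fp$ is in the core of $\UC(\sltwo)$. If $g$ splits
$\iota fp$, then $pg\iota$ splits $f$.
\end{proof}

\end{document}
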